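\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\WB}{\mathrm{WB}}
\newcommand{\Ed}{\mathbf{Error}^{\mathrm{dis}}}
\newcommand{\Ec}{\mathbf{Error}^{\mathrm{con}}}
\newcommand{\Er}{\mathbf{Error}^{\mathrm{rot}}}
\newcommand{\Test}{\mathbf{Test}}
\newcommand{\mo}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{{\sl The converse of super-convergence for weighted Birkhoff averages: hyperbolic orbits and invariant circles}}
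\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted Birkhoff averages of smooth observables converge faster than every power along Diophantine quasi-periodic orbits. This super-convergence is widely used to tell regular orbits from chaotic ones, a practice that presupposes a converse. We prove the converse for every hyperbolic SRB measure of a $C^2$ diffeomorphism or nonsingular flow, in any dimension and with no assumption on mixing: super-convergence fails almost everywhere for \emph{every} H\"older observable that is not periodic in time. For diffeomorphisms we obtain the sharp barrier $N^{-\kappa-1/2}$, where $\kappa$ is a finite cohomological order that vanishes generically, and no choice of weights can beat this barrier in mean square. In particular, for an area-preserving surface diffeomorphism and a nonconstant analytic observable, almost every super-convergent orbit has zero Lyapunov exponents. The exceptional null set can be large: we construct invariant sets of nearly full entropy on which all $C^\ell$ observables converge uniformly at the rate $N^{-\ell/d+\eps}$ of a typical rotation of $\T^d$. Finally, we characterize the KAM circles among the Diophantine Aubry--Mather sets of a twist map by super-convergence of the rotation number together with polynomial growth of the derivative.
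\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a transformation with an ergodic invariant probability measure $\mu$. By Birkhoff's theorem, the time averages of an integrable observable $f$ tend almost everywhere to $\int f\,d\mu$. The theorem comes with no rate \cite{Kre78}, and for nonconstant $f$ the error is not $o(N^{-1})$ even in the most favorable cases \cite{Kac96}. For quasi-periodic motion the second limitation is caused only by the abrupt truncation of the sum. Following Laskar \cite{Las99}, one takes a smooth bump function $w$ on $[0,1]$ and forms the \emph{weighted Birkhoff average}
\begin{equation}\label{WB}
\WB_Nf(x):=\frac1{A_N}\sum_{n=0}^{N-1}w(n/N)f(T^nx),\qquad A_N:=\sum_{n=0}^{N-1}w(n/N).
\end{equation}
For a Diophantine rotation and a smooth observable, the error of \eqref{WB} is smaller than every power of $N^{-1}$ \cite{DSSY17,DY18}. This is called \emph{super-convergence}. Tong and Li proved stretched exponential rates for analytic observables \cite{TL24}. In \cite{TL26} they studied the dependence of the rate on regularity from above and below. For almost every rotation of $\T^d$, they showed that Fourier decay of order $\ell>d$ gives the uniform rate $N^{-\ell'}$ for each $\ell'<\ell/d$.

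In many applications this theory is used in the opposite direction. The nature of the orbit is unknown, and one computes
\begin{equation}\label{test}
\Test_N(w,f,x):=\bigl|\WB_Nf(x)-\WB_Nf(T^Nx)\bigr|
\end{equation}
for a convenient observable. The orbit is declared regular if this number is tiny, and chaotic otherwise. The method was developed for area-preserving maps, volume-preserving maps and flows in \cite{SM20,MS21,DM23}, and it is used in plasma physics \cite{LKP26}. Numerically, chaotic orbits converge no faster than about $N^{-1/2}$ \cite{SM20,DM23}. The theorems above, however, say only that Diophantine tori pass the test. Ruth and Bindel \cite[Section II]{RB24} record as an open problem the converse statement, that chaotic orbits converge slowly for some definition of chaos.

We solve this problem for chaos in the sense of nonzero Lyapunov exponents. Informally, our results are the following.
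\begin{itemize}
\item \emph{Typical hyperbolic orbits cannot be accelerated.} For a hyperbolic SRB measure, a H\"older observable is super-convergent on a set of positive measure if and only if it is periodic in time. For a generic observable, no weights give a rate better than $N^{-1/2}$. See Theorems \ref{T1} and \ref{TF} and Corollary \ref{C1}.
\item \emph{Exceptional chaotic orbits can imitate a torus.} Whenever there is a hyperbolic measure of positive entropy, there is a compact invariant set with almost as much entropy on which all smooth observables are uniformly super-convergent. See Theorem \ref{T2}.
\item \emph{For ordered orbits of twist maps, fast convergence forces regularity.} Super-convergence of the rotation number excludes cantori. If the derivative grows at most polynomially, it yields a $C^\infty$ conjugacy to the rotation. See Theorem \ref{T3}.
\end{itemize}

The main difficulty in the first statement is that nonzero exponents come with no rate of mixing and no central limit theorem. Orbits may stick to islands for very long times, and the solutions of cohomological equations need not be integrable. We avoid all information of this kind by comparing an orbit with the orbits obtained by altering a bounded piece of its itinerary. Such a change perturbs the observed signal by an exponentially localized sequence, however slowly the system mixes. The Fourier transform of this sequence is analytic, whereas super-convergence would make it flat at frequency zero.

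Section \ref{PRE} contains the definitions and the results quoted from the literature. The theorems are stated in Section \ref{STA}, where we also discuss their optimality. Section \ref{NOV} compares them with earlier work, and Section \ref{PRO} contains the proofs.

\section{Preliminaries}\label{PRE}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on the objects fixed in the statement under discussion. The symbol $O(N^{-\infty})$ means $O(N^{-m})$ for every $m$. Except when we discuss twist maps, $M$ is a closed Riemannian manifold of dimension $d$, $T$ is a $C^2$ diffeomorphism of $M$, and $\phi^t$ is the flow of a nowhere vanishing $C^2$ vector field on $M$. Observables are real valued.

\subsection{Weighted averages and the order of an observable}

A \emph{weighting function} is a nonnegative $w\in C^\infty(\R)$ that vanishes outside $[0,1]$ and has integral $1$. Thus $A_N\sim N$. Given an ergodic measure $\mu$, put
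\begin{align*}
\Ed_N(w,f,x)&:=\Bigl|\WB_Nf(x)-\int f\,d\mu\Bigr|,\\
\Ec_R(w,f,x)&:=\Bigl|\frac1R\int_0^Rw(t/R)f(\phi^tx)\,dt-\int f\,d\mu\Bigr|.
\end{align*}
We write $\nabla g:=g\circ T-g$, and use the same symbol for the shift map below. For a function of a real variable, $\nabla_\tau G:=G(\cdot+\tau)-G$.

\begin{definition}
An observable $f$ is \emph{periodic} if $f\circ T^p=f$ almost everywhere for some integer $p\ge1$ (for a flow, $f\circ\phi^p=f$ for some real $p>0$). In discrete time, its \emph{cohomological order} $\kappa(f)$ is the supremum of the integers $j\ge0$ such that $f-\int f\,d\mu=\nabla^jg$ almost everywhere for some measurable $g$.
\end{definition}

Periodic observables are super-convergent almost everywhere, by repeated summation or integration by parts.

\subsection{Hyperbolic measures and symbolic models}

An ergodic invariant probability measure is \emph{hyperbolic} if none of its Lyapunov exponents vanishes, apart from that of the flow direction. It is a \emph{hyperbolic SRB measure} if, moreover, it has a positive exponent and absolutely continuous conditional measures on unstable manifolds. Its entropy is then the sum of its positive exponents \cite{LS82}, so it has no atoms. If $T$ preserves a smooth volume, the set of points with no zero exponent is called the \emph{Pesin region}. Up to a null set, it is a union of at most countably many ergodic components of positive volume, and normalized volume on each of them is a hyperbolic SRB measure \cite{Pes77}.

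Let $(\Sigma,\sigma)$ be a two-sided Markov shift with countably many symbols. A map $G$ from $\Sigma$ to a metric space is \emph{locally H\"older} if there are $C$ and $\vartheta<1$ such that $\operatorname{dist}(G(x),G(y))\le C\vartheta^n$ whenever $n\ge0$ and $x_i=y_i$ for $|i|\le n$. It is \emph{H\"older} if it is also bounded. The constant $\vartheta\in(0,1)$ may change from line to line. Let $\Sigma^\#$ be the set of sequences in which some symbol recurs infinitely often in the future and some symbol recurs infinitely often in the past. It carries every invariant probability measure.

The next theorem is due to Sarig \cite{Sar13} and Ben Ovadia \cite{BO18} for diffeomorphisms (see also \cite[Section 3]{BCS22}), and to Buzzi, Crovisier and Lima \cite{BCL} and Lima, Mongez and Nascimento \cite{LMN} for flows. We restrict their codings to the irreducible component that carries an ergodic lift of $\mu$.

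\begin{theorem}\label{coding}
Let $\mu$ be an ergodic hyperbolic measure of positive entropy. There are an irreducible countable Markov shift $\Sigma$, an ergodic probability measure $\nu$ on it, and a H\"older map $\pi\colon\Sigma\to M$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item In the discrete case, $\pi\circ\sigma=T\circ\pi$, $\pi_*\nu=\mu$, and $\pi$ is finite-to-one on $\Sigma^\#$.
\item In the continuous case, there is a H\"older function $r$ with $\inf r>0$ and $\pi(\sigma x)=\phi^{r(x)}\pi(x)$. The map $(x,t)\mapsto\phi^t\pi(x)$, $0\le t<r(x)$, is finite-to-one over $\Sigma^\#$ and sends the normalization of $\nu\times dt$ to $\mu$.
\item There is a H\"older family of subspaces $E^u(x)$, $x\in\Sigma$, such that each ergodic measure on $\Sigma$ projects to a hyperbolic measure whose unstable space at $\pi(x)$ is almost surely $E^u(x)$. For flows this refers to the linear Poincar\'e flow.
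\end{enumerate}
\end{theorem}

We also use the description of equilibrium measures by Buzzi and Sarig \cite{BS03}; for this formulation see \cite[Sections 3 and 4]{Sar11}.

\begin{theorem}\label{RPF}
Let $\varphi$ be H\"older on an irreducible countable Markov shift. Suppose that the ergodic measure $\nu$ maximizes $h_\nu(\sigma)+\int\varphi\,d\nu$ and that the maximum is finite. Then the law of $(x_i)_{i\ge0}$ under $\nu$ is $\eta\,dm$, where $\eta>0$, $\log\eta$ is locally H\"older, and $m$ is finite and positive on cylinders. The Jacobian of the one-sided shift with respect to $m$ is $e^{-\varphi^+}$, for a H\"older function $\varphi^+$ of $(x_i)_{i\ge0}$.
\end{theorem}

Theorem \ref{RPF} applies to the lift $\nu$ of a hyperbolic SRB measure. Indeed, let $-\varphi(x)$ be the logarithm of the Jacobian along $E^u(x)$ from $\pi(x)$ to $\pi(\sigma x)$. Finite-to-one factors preserve entropy. Hence Ruelle's inequality, combined with Abramov's formula for flows, gives $h_{\nu'}(\sigma)+\int\varphi\,d\nu'\le0$ for every invariant $\nu'$, and the entropy formula gives equality for $\nu$. In particular, $\nu$ has full support.

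\subsection{Twist maps}

Let $T$ be a twist map of $\T\times\R$ with a generating function $\mathcal L\in C^\infty(\R^2)$, where $\mathcal L(x+1,x'+1)=\mathcal L(x,x')$ and $\sup\partial_{12}\mathcal L<0$. Its lifted orbits correspond to the real sequences satisfying
\begin{equation}\label{EL}
\mathcal E(x_{n-1},x_n,x_{n+1}):=\partial_2\mathcal L(x_{n-1},x_n)+\partial_1\mathcal L(x_n,x_{n+1})=0 .
\end{equation}
A \emph{hull function} with irrational rotation number $\rho$ is a nondecreasing $h\colon\R\to\R$ such that $h(\theta+1)=h(\theta)+1$ and $x_n=h(\theta+n\rho)$ solves \eqref{EL} for every $\theta$. One exists for every irrational $\rho$ \cite{Mat82}. The closure $\mathcal M_h$ of these orbits is an \emph{Aubry--Mather set}. It is an invariant circle if $h$ is continuous, and a Cantor set (a cantorus) otherwise. We call it a \emph{KAM circle} if $h$ is a $C^\infty$ diffeomorphism. The uniform error of the weighted rotation number is
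\[
\Er_N(w,h):=\sup_\theta\Bigl|\frac1{A_N}\sum_{n=0}^{N-1}w(n/N)(x_{n+1}-x_n)-\rho\Bigr|,\qquad x_n=h(\theta+n\rho).
\]

\section{Main results: The converse of super-convergence}\label{STA}

\subsection{Main results}

\begin{theorem}[\textbf{Main Theorem I}]\label{T1}
Let $\mu$ be a hyperbolic SRB measure of $T$, and let $f$ be H\"older and not periodic. Then $\kappa:=\kappa(f)$ is finite, and the following statements hold.
\begin{enumerate}[label=(\Roman*)]
\item Let $v\in C_c^\infty(\R)$ be real and not identically zero, let $(c_N)$ be any real sequence, and put $Y_N:=N^{-1}\sum_nv(n/N)f\circ T^n-c_N$. There is $C$ such that
\[
\limsup_{N\to\infty}\mu\bigl\{|Y_N|\le\eps N^{-\kappa-1/2}\bigr\}\le C\eps,\qquad\forall\eps>0 .
\]
For almost every $x$ we have $\limsup_NN^{\kappa+1/2}|Y_N(x)|>0$, and
\begin{equation}\label{densityone}
|Y_N(x)|\ge N^{-\kappa-1/2}(\log N)^{-2}
\end{equation}
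for all $N$ outside a set of density zero. For every weighting function $w$, the same assertions hold with $\Ed_N(w,f,\cdot)$ or $\Test_N(w,f,\cdot)$ in place of $Y_N$.
\item The spectral measure of $f$ dominates a nonnegative real-analytic density that is not identically zero. Moreover, there is $c_0>0$ such that
\[
\Bigl\|\sum_{n=0}^{N-1}a_nf\circ T^n-c\Bigr\|_{L^2(\mu)}\ge c_0N^{-\kappa-1/2}
\]
for all $N\ge1$, all $c\in\R$, and all real $a_0,\dots,a_{N-1}$ with sum $1$.
\end{enumerate}
A periodic H\"older observable takes only finitely many values on a set of full measure. For each $0<\ell\le\infty$, we have $\kappa(f)=0$ for all $f$ outside a closed subspace of infinite codimension in $C^\ell(M)$.
\end{theorem}

\begin{remark}
The weights in Case (II) may be signed and may depend on $T$, $\mu$ and $f$. The adaptive method of \cite{RB24} minimizes a numerical approximation of this norm, with $c=0$ and with $\nabla f$ in place of $f$. Since $\kappa(\nabla f)=\kappa(f)+1$, its exact residual is at least of order $N^{-\kappa(f)-3/2}$.
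\end{remark}

\begin{remark}
Since $w$ is flat at $0$, moving $x$ along its stable manifold changes $\Ed_N$ and $\Test_N$ by $O(N^{-\infty})$. For a dissipative system, the test therefore fails on all stable manifolds of $\mu$-typical points, which fill a set of positive volume.
\end{remark}

\begin{corollary}\label{C1}
Let $T$ preserve a smooth volume, let $w$ be a weighting function, and let $f$ be a H\"older observable whose level sets have volume zero. For instance, $f$ may be any nonconstant real-analytic function on a connected $M$. For Lebesgue almost every $x$ in the Pesin region there is an integer $k(x)\ge0$ such that
\[
\Test_N(w,f,x)\ge N^{-k(x)-1/2}(\log N)^{-2}
\]
for all $N$ outside a set of density zero. For a residual set of $f\in C^\ell(M)$, this holds with $k(x)=0$. If $d=2$, almost every $x$ with $\Test_N(w,f,x)=O(N^{-\infty})$ has zero Lyapunov exponents.
\end{corollary}

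The corollary covers the benchmark of \cite{SM20}, the standard map with the observable $\cos2\pi x$, at every parameter. According to the recent preprints \cite{OAI26,Sli26}, which we do not use, the Pesin region of that map has positive area for all large parameters.

The next theorem is the continuous counterpart of Theorem \ref{T1}.

\begin{theorem}\label{TF}
Let $\mu$ be a hyperbolic SRB measure of $\phi^t$, and let $f$ be H\"older with $\int f\,d\mu=0$.
\begin{enumerate}[label=(\Roman*)]
\item If $f$ is not periodic, there is $m<\infty$ such that, for every weighting function $w$,
\[
\limsup_{R\to\infty}R^m\,\Ec_R(w,f,x)=\infty\quad\text{for almost every }x.
\]
\item Suppose that no measurable $g$ satisfies $\int_0^tf\circ\phi^s\,ds=g\circ\phi^t-g$ almost everywhere for each $t$. Then for every weighting function $w$ there is $C$ such that
\[
\limsup_{R\to\infty}\mu\bigl\{\Ec_R(w,f,\cdot)\le\eps R^{-1/2}\bigr\}\le C\eps,\qquad\forall\eps>0.
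\]
\end{enumerate}
\end{theorem}

The converse is false for general invariant measures, even if all smooth observables are tested at once.

\begin{theorem}[\textbf{Main Theorem II}]\label{T2}
Let $\mu$ be an ergodic hyperbolic measure of $T$, and let $0<\eps<h_\mu(T)$. There is a compact invariant set $K\subset M$ with the following properties.
\begin{enumerate}[label=(\Roman*)]
\item $K$ carries a unique invariant probability measure $\mu_K$. It is hyperbolic, and its entropy is at least $h_\mu(T)-\eps$.
\item For every weighting function $w$, every $\ell>0$ and every $\ell'<\ell/d$,
\[
\sup_{x\in K}\Bigl|\WB_Nf(x)-\int f\,d\mu_K\Bigr|\lesssim\|f\|_{C^\ell}N^{-\ell'},\qquad\forall f\in C^\ell(M).
\]
\end{enumerate}
\end{theorem}

On a surface every ergodic measure of positive entropy is hyperbolic. There the entropy of $K$ can be taken arbitrarily close to the topological entropy of $T$, whenever the latter is positive.

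Our last theorem concerns the ordered orbits of twist maps.

\begin{theorem}[\textbf{Main Theorem III}]\label{T3}
Let $h$ be a hull function of a $C^\infty$ twist map, with irrational rotation number $\rho$, and let $w$ be a weighting function.
\begin{enumerate}[label=(\Roman*)]
\item If $\mathcal M_h$ is a cantorus, then $\liminf_NN^2\,\Er_N(w,h)>0$.
\item If $\Er_N(w,h)=O(N^{-\infty})$, then $h$ is H\"older of every exponent less than $1$.
\item If $\Er_N(w,h)=O(N^{-\infty})$ and $\sup_{\mathcal M_h}\|DT^n\|=O(n^a)$ for some $a\ge0$, then $\mathcal M_h$ is a KAM circle. Conversely, a KAM circle with Diophantine $\rho$ has both properties.
\end{enumerate}
\end{theorem}

\subsection{On the optimality of the results}

Let $T_0$ be a hyperbolic automorphism of $\T^2$ with Lebesgue measure, and let $f_0(x)=\cos2\pi x_1$.

\begin{enumerate}[label=(\alph*)]
\item \emph{Every exponent $\kappa+1/2$ is attained.} Liv\v sic's theorem gives $\kappa(f_0)=0$, because $f_0$ differs from its mean at the fixed point $0$. So $f=\nabla^kf_0$ has order $k$. The functions $f_0\circ T_0^n$ are orthogonal, and summation by parts gives
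\[
\|\Ed_N(w,f,\cdot)\|_{L^2}\sim2^{-1/2}\|w^{(k)}\|_{L^2}N^{-k-1/2}.
\]
\item \emph{H\"older continuity cannot be replaced by continuity.} Let $a_n$ be the Fourier coefficients of a nonzero smooth even real function on $\T$ that vanishes near $0$. Then $f=\sum a_nf_0\circ T_0^n$ is continuous and not periodic. For every $j$ it equals $\nabla^jg_j$ with $g_j$ bounded, so it is uniformly super-convergent.
\item \emph{Mixing cannot replace hyperbolicity.} For the time-one map of a horocycle flow on a compact quotient, all derivatives of the iterates grow polynomially. The series in (b), formed from a smooth function, then yields smooth super-convergent observables that are not periodic.
\item \emph{One positive exponent cannot replace hyperbolicity.} Take the product of $T_0$ with a Diophantine rotation, and a smooth observable of the second factor.
\item \emph{The SRB property cannot be replaced by positive entropy.} This is shown by Theorem \ref{T2}.
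\end{enumerate}

Three questions are not settled here. We do not know whether a \emph{generic} observable detects chaos for volume-preserving maps that have both positive and zero exponents. We do not prove that almost every super-convergent orbit lies on an invariant torus. Nor do we decide whether the growth assumption in Theorem \ref{T3}(III) can be removed.

\section{Principal contributions and comparison with previous literature}\label{NOV}

The lower bounds of \cite{TL26} concern rotations. They are attained by lacunary observables built for the given frequency, and they become super-polynomially small when the observable is smooth. In Theorem \ref{T1} the obstruction comes from the dynamics. It affects every nonperiodic observable, analytic ones included.

For uniformly hyperbolic systems, and for systems with a Young tower whose return times have good tails, fluctuations of size $N^{-1/2}$ are known from the central limit theorem \cite{Bow75,You98}. This requires quantitative control of recurrence, which nonzero exponents do not supply, and it gives no lower bound for coboundaries. To our knowledge, the finiteness of $\kappa$, the analytic minorant of the spectral measure, and the resulting lower bounds are new for general hyperbolic SRB measures. A related spectral result is that of Borichev, Sodin and Weiss \cite{BSW18}: a finitely valued stationary process with a gap in its spectrum is periodic. Here a zero of infinite order at a single frequency is already excluded.

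Several ingredients are borrowed. Besides Theorems \ref{coding} and \ref{RPF}, we use sums along asymptotic orbits as obstructions to cohomological equations, an idea that goes back to Liv\v sic \cite{Liv72} and Katok and Kononenko \cite{KK96}. The Jacobian in Lemma \ref{Lswitch} is the usual Gibbs property for the homoclinic relation \cite{Rue78}. Bounding fluctuations from below through many local perturbations is a familiar strategy in probability \cite{WA90,Cha19}, and Lemma \ref{Lanti} is an inequality of Cram\'er--Rao type. The point that makes them work together is that one local perturbation produces a function whose correlations with all H\"older functions decay exponentially in both time directions.

Uniquely ergodic subshifts of positive entropy were built from nested families of words in \cite{HK67,Gri73}; see \cite{HLTYZ26} for recent constructions inside horseshoes. Theorem \ref{T2} uses this scheme together with a pigeonhole argument of Prouhet--Tarry--Escott type, which matches many time moments at a small cost in entropy. Tong \cite{Ton26} showed that special observables can converge rapidly over any irrational rotation. In Theorem \ref{T2} the observables are arbitrary and the entropy is positive.

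Regularity theorems for invariant tori in KAM theory, such as that of \cite{SZ89}, start from a Diophantine frequency and a parametrization that already has several derivatives. Theorem \ref{T3} starts from a monotone function, and its implication towards smoothness needs no arithmetic condition.

\section{Proofs of the main results}\label{PRO}

\subsection{Three lemmas on homoclinic pairs}

In this subsection $\mu$ is a hyperbolic SRB measure and $(\Sigma,\nu,\pi)$ is its symbolic model. Two points $x,y\in\Sigma$ form a \emph{homoclinic pair} if they differ in only finitely many coordinates. For a locally H\"older function $G$, put
\[
\Delta^G_n(x,y):=G(\sigma^ny)-G(\sigma^nx),\qquad\mo^G_j(x,y):=\sum_{n\in\Z}n^j\Delta^G_n(x,y).
\]
The differences decay exponentially in $|n|$. Thus $\Phi^G_{x,y}(\zeta):=\sum_n\Delta_n^G(x,y)e^{n\zeta}$ is analytic in a strip around the imaginary axis, and its derivatives at $0$ are the moments $\mo^G_j$. Let $\ord G$ be the least $j$ such that $\mo_j^G(x,y)\ne0$ for some homoclinic pair, and let $\ord G=\infty$ if there is no such $j$.

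Let $U,V$ be cylinders on the same window $[-L,L]$, whose words have the same first symbol and the same last symbol. The \emph{switch} $S\colon U\to V$ replaces the first word by the second. Every homoclinic pair has the form $(x,Sx)$ for some switch, and $U$ may be taken to be an arbitrarily small neighborhood of $x$. If $G$ is H\"older, then $|\Delta^G_n(x,Sx)|\lesssim\vartheta^{|n|}$ uniformly on $U$, so $x\mapsto\mo_j^G(x,Sx)$ is continuous. We write $S_j:=\sigma^{-j}S\sigma^j$ for the same switch performed at time $j$. It is defined on $U_j:=\sigma^{-j}U$.

\begin{lemma}\label{Lswitch}
For each switch $S$ there is a H\"older function $\psi$ such that, for all bounded measurable $H$ and all $j\in\Z$,
\begin{equation}\label{score}
\int H\cdot\psi\circ\sigma^j\,d\nu=\int_{U_j}(H\circ S_j-H)\,d\nu .
\end{equation}
Moreover, there is $C_S$ such that, for all finitely supported sequences $(b_j)$,
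\begin{equation}\label{bessel}
\Bigl\|\sum_jb_j\,\psi\circ\sigma^j\Bigr\|_{L^2(\nu)}\le C_S\|b\|_{\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge L$, and let $E\subset U$ depend only on the coordinates $i\ge-n$. By Theorem \ref{RPF} and invariance, $\nu(SE)=\int_EJ_n\,d\nu$, where
\[
J_n(x)=\frac{\eta(\sigma^{-n}Sx)}{\eta(\sigma^{-n}x)}\exp\sum_{i\ge-n}\Delta_i^{\varphi^+}(x,Sx).
\]
These functions converge uniformly to $J(x):=\exp\mo_0^{\varphi^+}(x,Sx)$. Hence $\nu(SE)=\int_EJ\,d\nu$ for cylinders $E\subset U$, and therefore for all Borel sets $E\subset U$.

The function $\log J$ is H\"older. Indeed, if $x,x'\in U$ agree on $[-n,n]$, the terms with $|i|\le n/2$ in the two sums differ by $O(\vartheta^{n-|i|})$, and the other terms are $O(\vartheta^{|i|})$. Thus
\[
\psi:=\mathbf 1_V/(J\circ S^{-1})-\mathbf 1_U
\]
is H\"older and satisfies \eqref{score} for $j=0$. Invariance gives the general case.

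Now take $j=0$ and $H=\psi\circ\sigma^n$ in \eqref{score}. We get
\[
\int\psi\cdot\psi\circ\sigma^n\,d\nu=\int_U\Delta^\psi_n(x,Sx)\,d\nu=O(\vartheta^{|n|}).
\]
Summability of these correlations gives \eqref{bessel}.
\end{proof}

\begin{lemma}\label{Lanti}
Let $S$ be a switch, let $\mathcal J\subset\Z$ be finite and nonempty, and let $Z$ be measurable, with $|Z\circ S_j-Z|\le B$ on $U_j$ for each $j\in\mathcal J$. For $b>0$ put
\begin{align*}
E&:=\Bigl\{x:\sum_{j\in\mathcal J:\,x\in U_j}\bigl(Z(S_jx)-Z(x)\bigr)\ge b|\mathcal J|\Bigr\},\\
E'&:=\bigl\{x:\ x\in U_j\text{ and }Z(S_jx)<Z(x)\text{ for some }j\in\mathcal J\bigr\}.
\end{align*}
Then, for all $c\in\R$ and $t\ge0$,
\[
\nu\bigl(E\cap\{|Z-c|\le t\}\bigr)\le\frac{C_S(t+B)}{b\sqrt{|\mathcal J|}}+\frac Bb\,\nu(E').
\]
\end{lemma}

\begin{proof}
Let $H:=\max\{-t-B,\min\{Z-c,\,t+B\}\}$ and $Q:=\sum_{j\in\mathcal J}\mathbf 1_{U_j}(H\circ S_j-H)$. Lemma \ref{Lswitch} gives
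\[
\int Q\,d\nu=\int H\sum_{j\in\mathcal J}\psi\circ\sigma^j\,d\nu\le(t+B)C_S\sqrt{|\mathcal J|}.
\]
If $|Z(x)-c|\le t$, the truncation is inactive at $x$ and at each $S_jx$. So $Q\ge b|\mathcal J|$ on $E\cap\{|Z-c|\le t\}$. Since truncation is nondecreasing and $1$-Lipschitz, we also have $Q\ge-B|\mathcal J|\mathbf 1_{E'}$ everywhere. Integrating these lower bounds proves the lemma.
\end{proof}

\begin{lemma}\label{Lord}
Let $G$ be locally H\"older on $\Sigma$.
\begin{enumerate}[label=(\arabic*)]
\item If $\ord G\ge1$, then $G=c+\nabla g$ for a constant $c$ and a locally H\"older $g$, and $\ord G=\ord g+1$. If $G$ is bounded, then $c=\int G\,d\nu$.
\item $\ord G=\infty$ if and only if $G\circ\sigma^p=G$ for some $p\ge1$. In that case $G$ takes finitely many values.
\item In the discrete case, $\ord(f\circ\pi)=\kappa(f)$ for every H\"older $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
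(1) Take two periodic orbits and a common period $p$. By irreducibility, there is a sequence $x$ that follows the first orbit in the far past and the second in the far future. The pair $(x,\sigma^px)$ is homoclinic, and $\mo^G_0(x,\sigma^px)$ telescopes to $p$ times the difference of the means of $G$ on the two orbits. Hence $G$ has the same mean $c$ on all periodic orbits.

We now follow Liv\v sic. Choose $z$ with dense forward orbit, and put $g(\sigma^nz):=\sum_{0\le i<n}(G-c)(\sigma^iz)$. Suppose that $\sigma^nz$ and $\sigma^{n'}z$ agree on $[-l,l]$, where $n<n'$. Comparison with the periodic orbit of the word $z_n\dots z_{n'-1}$ gives
\[
|g(\sigma^{n'}z)-g(\sigma^nz)|\lesssim\sum_{n\le i<n'}\vartheta^{\,l+\min\{i-n,\,n'-i\}}\lesssim\vartheta^l .
\]
So $g$ extends to a locally H\"older solution of $G=c+\nabla g$. The identity $\Phi^G_{x,y}(\zeta)=(e^{-\zeta}-1)\Phi^g_{x,y}(\zeta)$ gives the relation between the orders. For bounded $G$, the ergodic theorem and recurrence give $c=\int G\,d\nu$.

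(2) If $G\circ\sigma^p=G$, each sequence $\Delta_n^G(x,y)$ is periodic and tends to zero, so it vanishes. Conversely, let $\ord G=\infty$. Each analytic function $\Phi^G_{x,y}$ is flat at $0$ and hence identically zero. Thus $G(x)=G(y)$ for every homoclinic pair. Fix a periodic orbit, of period $p$. It meets every cyclic class of the irreducible shift, so the points homoclinic to one of its points are dense. On this dense set, $G\circ\sigma^p=G$ and $G$ takes at most $p$ values. Both properties extend by continuity.

(3) Put $F=f\circ\pi$. If $\ord F\ge j\ge1$, then $j$ applications of (1) give $F-\int F\,d\nu=\nabla^jg$. The conditional measures of $\nu$ on the fibers of $\pi$ are finitely supported and equivariant. Averaging $g$ against them shows that $\kappa(f)\ge j$.

Conversely, let $F-\int F\,d\nu=\nabla^jg$ almost everywhere with $g$ measurable, and let $S$ be a switch. Put $e_n(x):=g(\sigma^nSx)-g(\sigma^nx)$. By Lusin's theorem, $g$ is uniformly continuous on a compact set of measure close to $1$. Since $\nu$ is invariant and $J^{\pm1}$ is bounded, it follows that $e_n\to0$ in measure on $U$ as $|n|\to\infty$.

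For almost every $x$, the $j$-th difference of $n\mapsto e_n(x)$ is $\Delta^F_n(x,Sx)$. So at each end of $\Z$ the sequence $e_n(x)$ is a polynomial in $n$ plus an exponentially small term. Almost sure convergence along subsequences forces both polynomials to vanish. Consequently
\[
\Phi^F_{x,Sx}(\zeta)=(e^{-\zeta}-1)^j\sum_ne_n(x)e^{n\zeta}
\]
near $0$, and $\mo^F_i(x,Sx)=0$ for $i<j$. By continuity and full support, this holds for every $x\in U$. As $S$ was arbitrary, $\ord F\ge j$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: Lower bounds for diffeomorphisms}

\begin{proof}
Put $F=f\circ\pi$. Since $\nu$ has full support, $f$ is periodic exactly when $F\circ\sigma^p=F$ everywhere for some $p$. By Lemma \ref{Lord}, a periodic observable takes finitely many values almost everywhere, and any other has $\kappa=\ord F<\infty$.

If $\kappa(f)\ge1$, then $f$ has the same mean on the images under $\pi$ of all periodic orbits. There are infinitely many such images, since their union is dense in the support of the nonatomic measure $\mu$. Distinct periodic orbits are disjoint, so these equalities define a closed subspace of infinite codimension in $C^\ell(M)$. This proves the last two assertions of the theorem.

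From now on $f$ is not periodic. Choose a homoclinic pair with $\mo^F_\kappa>0$, exchanging its two points if necessary. By continuity there are a switch $S\colon U\to V$ and $m_0>0$ such that
\begin{equation}\label{moments}
\mo_i^F(x,Sx)=0\quad(i<\kappa),\qquad m_0\le\mo^F_\kappa(x,Sx)\le2m_0,\qquad\forall x\in U.
\end{equation}

\medskip\noindent\textbf{\textit{Proof of Case (I):}}\quad
Let $Z_N:=N^\kappa\sum_nv(n/N)F\circ\sigma^n$. For $x\in U_j$, write $x'=\sigma^jx$. Taylor's formula and \eqref{moments} give, uniformly in $x$ and $j$,
\begin{align*}
Z_N(S_jx)-Z_N(x)&=N^\kappa\sum_nv\Bigl(\frac{j+n}N\Bigr)\Delta_n^F(x',Sx')\\
&=\frac{v^{(\kappa)}(j/N)}{\kappa!}\,\mo^F_\kappa(x',Sx')+O(N^{-1}).
\end{align*}
Since $v$ is not a polynomial, we may assume, after changing the signs of $v$ and $c_N$, that $v^{(\kappa)}>0$ on a compact interval $I$ of positive length. Put $\mathcal J_N:=NI\cap\Z$. There are $0<b_0<B$ such that, for large $N$, all increments with $j\in\mathcal J_N$ lie in $[b_0,B]$.

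Apply Lemma \ref{Lanti} with $b=b_0\nu(U)/2$, and call the resulting set $E_N$. The set $E'$ is empty. By the ergodic theorem for $\mathbf 1_U$, almost every $x$ belongs to $E_N$ for all large $N$. Since $N^{\kappa+1}Y_N\circ\pi$ differs from $Z_N$ by a constant, we obtain
\begin{equation}\label{small}
\nu\bigl(E_N\cap\{N^{\kappa+1}|Y_N\circ\pi|\le t\}\bigr)\le\frac{C(t+1)}{\sqrt N},\qquad\forall t\ge0 .
\end{equation}
The choice $t=\eps\sqrt N$ proves the first assertion. By Fatou's lemma, the set where $\limsup N^{\kappa+1/2}|Y_N|<\eps$ has measure at most $C\eps$, which proves the second.

Next let $t=\sqrt N(\log N)^{-3/2}$, and let $\mathcal B_N$ be the set measured in \eqref{small}. Then $\sum_N\nu(\mathcal B_N)/N<\infty$. For almost every $x$, the integers $N$ with $x\in\mathcal B_N$ therefore have a convergent sum of reciprocals, and so have density zero. This proves \eqref{densityone}, with room to spare in the logarithm.

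Up to the factor $N/A_N\to1$, the quantity $\Ed_N$ is $|Y_N|$ for $v=w$ and $c_N=(A_N/N)\int f\,d\mu$. Likewise, $\Test_N$ is $|Y_N|$ for $v=w-w(\cdot-1)$ and $c_N=0$.

\medskip\noindent\textbf{\textit{Proof of Case (II):}}\quad
For a sequence $a$, write $\widehat a(\xi)=\sum a_ne^{2\pi in\xi}$. Put
\[
\gamma_n:=\int\psi\cdot F\circ\sigma^n\,d\nu=\int_U\Delta^F_n(x,Sx)\,d\nu .
\]
Then $|\gamma_n|\lesssim\vartheta^{|n|}$, $\sum n^i\gamma_n=0$ for $i<\kappa$, and $m_1:=\sum n^\kappa\gamma_n>0$. So $\widehat\gamma$ is real-analytic and not identically zero.

Let $a$ be a finitely supported complex sequence, and let $Y=\sum a_nF\circ\sigma^n-c$. Since $\int\psi\,d\nu=0$,
\[
\beta_j:=\int Y\cdot\psi\circ\sigma^j\,d\nu=\sum_na_n\gamma_{n-j}.
\]
Parseval's identity and the dual form of \eqref{bessel} give
\begin{equation}\label{spectral}
\int_\T|\widehat a|^2|\widehat\gamma|^2\,d\xi=\|\beta\|_{\ell^2}^2\le C_S^2\|Y\|^2_{L^2}.
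\end{equation}
For $c=0$, $\|Y\|_{L^2}^2$ is the integral of $|\widehat a|^2$ against the spectral measure of $f$. The functions $|\widehat a|^2$ are dense among the nonnegative continuous functions. Hence the spectral measure dominates $C_S^{-2}|\widehat\gamma|^2d\xi$.

Now let $a$ be supported in $[0,N-1]$ and have sum $1$. The function $\widehat\gamma$ has finitely many zeros, each of finite order. So there is $p$ such that $|\widehat\gamma|\gtrsim N^{-p}$ outside a set of measure at most $1/(2N)$. Since $|\widehat a|^2\le N\|a\|_{\ell^2}^2$, this exceptional set carries at most half of $\int|\widehat a|^2$. Therefore $\|a\|_{\ell^2}\lesssim N^p\|\beta\|_{\ell^2}$.

For $0\le n<N$, the moment conditions give $\sum_{j=-N}^{2N}j^\kappa\gamma_{n-j}=(-1)^\kappa m_1+O(N^\kappa\vartheta^N)$. Multiplying by $a_n$ and summing, we get
\[
m_1\le\Bigl|\sum_{j=-N}^{2N}j^\kappa\beta_j\Bigr|+CN^{\kappa+1/2}\vartheta^N\|a\|_{\ell^2}\lesssim N^{\kappa+1/2}\|\beta\|_{\ell^2}.
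\]
Together with \eqref{spectral}, this proves Case (II).
\end{proof}

\subsection{Proof of Corollary \ref{C1}: The conservative case}

\begin{proof}
Each ergodic component of the Pesin region has positive volume, so $f$ cannot take finitely many values almost everywhere on it. Thus $f$ is not periodic there, and Theorem \ref{T1}(I) applies. There are at most countably many components. Outside the union of the corresponding closed subspaces, which is meager, the order is zero on all of them. If $d=2$, the two exponents have sum zero, so both vanish at almost every point outside the Pesin region.
\end{proof}

\subsection{Proof of Theorem \ref{TF}: Lower bounds for flows}

\begin{proof}
For a flow, a switch also shifts the whole future in time, and the perturbation of the signal is no longer localized. In Case (I) we cancel this effect by combining two switches. In Case (II) the ergodic theorem makes it negligible.

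Let $r_n$, $n\in\Z$, be the additive cocycle generated by $r$, and put $F_x(t):=f(\phi^t\pi x)$.

\medskip\noindent\textbf{\textit{Proof of Case (I):}}\quad
\emph{Step 1: a localized combination of signals.} For a homoclinic pair $(x,y)$, the differences $r_n(y)-r_n(x)$ converge exponentially fast to limits $\tau^\pm(x,y)$ as $n\to\pm\infty$. Hence $F_y(t+\tau^\pm)-F_x(t)$ is exponentially small as $t\to\pm\infty$. Put
\[
\tau(x,y):=\tau^--\tau^+=-\mo_0^r(x,y),\qquad G_{x,y}(t):=F_y(t+\tau^-)-F_x(t).
\]
Then $G_{x,y}$ decays exponentially at $-\infty$, and $G_{x,y}-\nabla_{\tau(x,y)}F_x$ decays exponentially at $+\infty$.

Suppose first that $\tau=0$ for all pairs, and put $D:=G_{x,y}$. This function decays exponentially at both ends. If it vanished for all pairs, then $F_y$ would have a fixed period for all $y$ homoclinic to a point of a given periodic orbit. Such $y$ are dense, so $f$ would be periodic. Thus $D\not\equiv0$ for some pair.

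Suppose next that $\tau^*:=\tau(x^*,Sx^*)\ne0$ for some switch $S$ and point $x^*$. For $y,y'$ homoclinic to $x$, put
\[
D:=\nabla_{\tau(x,y')}G_{x,y}-\nabla_{\tau(x,y)}G_{x,y'} .
\]
Difference operators commute, so $D$ again decays exponentially at both ends. Assume that $D\equiv0$ for all such triples. For almost every $x$, there are sequences $j\to+\infty$ and $j'\to-\infty$ along which $\sigma^jx\to x^*$ and $\sigma^{j'}x\to x^*$. Take $y=S_jx$ and $y'=S_{j'}x$. Then $y,y'\to x$, and
\[
\tau(x,y)\to\tau^*,\qquad\tau(x,y')\to\tau^*,\qquad\tau^-(x,y)\to0,\qquad\tau^+(x,y')\to0 .
\]
Therefore $G_{x,y}\to0$ and $G_{x,y'}\to\nabla_{\tau^*}F_x$ locally uniformly. It follows that $\nabla_{\tau^*}^2F_x=0$. As $F_x$ is bounded, $\nabla_{\tau^*}F_x=0$, so $f$ is periodic, a contradiction. Thus $D\not\equiv0$ for some triple.

In either case, realize the pair or triple by switches $S,S'$ defined on a common cylinder $U$, and let $D_x$ be the function associated with $(x,Sx)$ or $(x,Sx,S'x)$. By continuity, $D_x\not\equiv0$ on a nonempty open set. The Fourier transform of $D_x$ is analytic, so each such $D_x$ has a nonzero moment. Choose $k$ so that, on a set $U'\subset U$ of positive measure, the first nonzero moment is $\int t^kD_x(t)\,dt$. The integer $k$ does not depend on $w$. By construction,
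\begin{equation}\label{eight}
D_x(t)=\sum_i\pm f(\phi^tz_i),
\end{equation}
with at most eight points $z_i$, each lying on the flow orbit of $\pi x$, $\pi Sx$ or $\pi S'x$.

\emph{Step 2: a zero--one law.} Put $W_R(z):=\int w(t/R)f(\phi^tz)\,dt$, and let
\[
\Omega_B:=\Bigl\{z:\sup_{R\ge1}R^{k+1}|W_R(z)|\le B\Bigr\},\qquad\Omega:=\bigcup_{B\ge1}\Omega_B .
\]
Case (I), with $m=k+2$, is the assertion $\mu(\Omega)=0$. Suppose that $\mu(\Omega)>0$. By ergodicity, for almost every $z$ there are $k+2$ distinct times $u_i$ with $\phi^{u_i}z\in\Omega$. The function
\[
u\longmapsto W_R(\phi^uz)=\int w\bigl((t-u)/R\bigr)f(\phi^tz)\,dt
\]
has $(k+2)$-th derivative $O(R^{-k-1})$, and its values at the $u_i$ are $O(R^{-k-1})$. Lagrange interpolation at these fixed nodes gives $W_R(z)=O(R^{-k-1})$. Thus $\mu(\Omega)=1$.

\emph{Step 3: conclusion.} Fix $B$ with $\mu(\Omega_B)>7/8$. The points whose backward orbit visits $\Omega_B$ with frequency $\mu(\Omega_B)$ form a flow-invariant set of full measure. Its preimage under $\pi$ has full $\nu$-measure. Switches are nonsingular, so we can choose $x\in U'$ for which all the $z_i$ in \eqref{eight} belong to this set. There are then arbitrarily large $u$ with $\phi^{-u}z_i\in\Omega_B$ for all $i$.

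Choose $s\in(0,1)$ with $w^{(k)}(s)\ne0$, and put $R=u/s$. By Taylor's formula,
\[
\sum_i\pm W_R(\phi^{-u}z_i)=\int w(s+t/R)D_x(t)\,dt=\frac{w^{(k)}(s)}{k!\,R^k}\int t^kD_x(t)\,dt+O(R^{-k-1}).
\]
The left side is at most $8BR^{-k-1}$ in absolute value. For large $u$ this is a contradiction.

\medskip\noindent\textbf{\textit{Proof of Case (II):}}\quad
The function $\bar F(x):=\int_0^{r(x)}F_x(t)\,dt$ is H\"older and has mean zero. If $\ord\bar F\ge1$, Lemma \ref{Lord} gives $\bar F=\nabla g$. Then $g(x)+\int_0^tF_x$ solves the cohomological equation on the suspension, and its average over the finite fibers solves it on $M$, contrary to the hypothesis. Hence there is a switch with $\mo_0^{\bar F}(x,Sx)\ge m_0>0$ on $U$.

Put $Z_R(x):=\sum_nw(r_n(x)/R)\bar F(\sigma^nx)$. It differs from $W_R(\phi^s\pi x)$ by $O(1)$, uniformly for $0\le s<r(x)$. Let $\bar r=\int r\,d\nu$, and let $I\subset(0,\infty)$ be a compact interval of positive length on which $w(\bar r\,\cdot)>0$. Take $j\in\mathcal J:=RI\cap\Z$, $x\in U_j$ and $y=S_jx$. Then
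\[
r_n(y)-r_n(x)=\mo_0^r(x,y)\mathbf 1_{\{n>j\}}+O(\vartheta^{|n-j|}+\vartheta^j).
\]
Only $O(R)$ indices $n$ contribute to $Z_R$, so Taylor's formula gives
\[
Z_R(y)-Z_R(x)=w\Bigl(\frac{r_j(x)}R\Bigr)\mo_0^{\bar F}(x,y)+\frac{\mo_0^r(x,y)}R\sum_{n>j}w'\Bigl(\frac{r_n(x)}R\Bigr)\bar F(\sigma^nx)+O(R^{-1}).
\]
These increments are uniformly bounded. For almost every $x$, the ergodic theorem gives $r_j(x)=\bar rj+o(R)$. Together with Abel summation, it also shows that the second term tends to zero. Both statements are uniform in $j\in\mathcal J$.

Thus, for a suitable $b>0$, the sets in Lemma \ref{Lanti} satisfy $\nu(E)\to1$ and $\nu(E')\to0$ as $R\to\infty$. The lemma yields $\nu\{|Z_R|\le\eps\sqrt R+O(1)\}\le C\eps+o(1)$. Since $r$ is bounded, Case (II) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: Chaotic sets with the rates of a rotation}

\begin{proof}
\emph{Step 1: test functions.} Fix a finite atlas and a smooth partition of unity, and regard the charts as subsets of $\T^d$. In each chart, multiply the real trigonometric monomials by a cutoff equal to $1$ on the support of the corresponding member of the partition. List all these functions as $e_1,e_2,\dots$, in order of increasing frequency. Then $|e_i|\le1$ and $\operatorname{Lip}(e_i)\lesssim i$. By Jackson's theorem, for $f\in C^\ell(M)$ and $D\ge1$ there are coefficients $c_i$ with
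\begin{equation}\label{jackson}
\Bigl\|f-\sum_{i\le D}c_ie_i\Bigr\|_{C^0}\lesssim\|f\|_{C^\ell}D^{-\ell/d},\qquad|c_i|\lesssim\|f\|_{C^\ell}.
\end{equation}

\emph{Step 2: construction.} Take the model of Theorem \ref{coding}, and fix a symbol. By Gurevich's variational principle \cite{Gur70}, there is a finite set of loops at this symbol, of a common length $q$, whose cardinality is at least $\exp(q(h_\mu(T)-\eps/2))$. They can be concatenated freely and involve finitely many symbols. Let $L_0$ be a large multiple of $q$, and let $\mathcal W_0$ be the set of their concatenations of length $L_0$. Put
\[
L_j:=2^jL_0,\qquad\lambda_j:=\lceil\log L_j\rceil,\qquad D_j:=\lfloor L_j/\lambda_j^5\rfloor .
\]
Suppose that $\mathcal W_{j-1}$ has been defined. For a concatenation $W$ of two of its words, let $W^\infty$ be the periodic sequence that repeats $W$ from time $0$. The \emph{type} of $W$ consists of its first $\lambda_j^2$ symbols, its last $\lambda_j^2$ symbols, and the numbers
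\[
\frac1{L_j}\sum_{n=0}^{L_j-1}\Bigl(\frac n{L_j}\Bigr)^pe_i\bigl(T^n\pi W^\infty\bigr),\qquad i\le D_j,\quad0\le p<\lambda_j,
\]
each rounded down to a multiple of $e^{-\lambda_j^2}$. The number of types is at most $\exp(C\lambda_j^2+CD_j\lambda_j^3)\le\exp(C'L_j/\lambda_j^2)$, with $C'$ independent of $j$ and of large $L_0$. Let $\mathcal W_j$ be a largest class of words of the same type. Then
\[
\frac{\log|\mathcal W_j|}{L_j}\ge\frac{\log|\mathcal W_{j-1}|}{L_{j-1}}-\frac{C'}{\lambda_j^2}.
\]
Since $\sum_j\lambda_j^{-2}\to0$ as $L_0\to\infty$, we may fix $L_0$ so that all these ratios are at least $h_\mu(T)-\eps$.

Let $X_j$ consist of all shifts of bi-infinite concatenations of words of $\mathcal W_j$. These are nested subshifts on a finite alphabet. The entropy of $X:=\bigcap X_j$ is the limit of their entropies, so it is at least $h_\mu(T)-\eps$. Put $K:=\pi(X)$. As $X\subset\Sigma^\#$, an ergodic measure of maximal entropy on $X$ projects to a hyperbolic measure $\mu_K$ on $K$ with the same entropy.

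\emph{Step 3: convergence.} Fix $0<\delta<1$. Let $j$ be large, and let
\begin{equation}\label{range}
L_j\le N^{1-\delta}\le4L_j .
\end{equation}
Fix one word $W_j\in\mathcal W_j$, and let $\mu_j$ be the invariant probability measure on the orbit of $\pi W_j^\infty$. Decompose $x\in X$ into words of $\mathcal W_j$, and let $z$ be the sequence obtained by replacing each of them by $W_j$.

Suppose that the block of $x$ starting at time $t$ carries the word $W$. All words of $\mathcal W_j$ have the same prefix and suffix of length $\lambda_j^2$. Hence $\sigma^tx$ agrees with $W^\infty$ on $[-\lambda_j^2,L_j+\lambda_j^2)$. As $W$ and $W_j$ have the same type, for $i\le D_j$ and $p<\lambda_j$ we get
\[
\frac1{L_j}\sum_{n=0}^{L_j-1}\Bigl(\frac n{L_j}\Bigr)^p\bigl[e_i(T^{t+n}\pi x)-e_i(T^{t+n}\pi z)\bigr]=O\bigl(e^{-\lambda_j^2}+L_j\vartheta^{\lambda_j^2}\bigr)=O(N^{-\infty}).
\]
Fix $P$; then $P\le\lambda_j$ for large $j$. On each block, $w((t+n)/N)$ is a polynomial in $n/L_j$, of degree less than $P$ and with bounded coefficients, up to an error $O((L_j/N)^P)=O(N^{-\delta P})$. Sum over the $O(N/L_j)$ blocks that meet $[0,N]$. Since $P$ is arbitrary,
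\[
\WB_Ne_i(\pi x)-\WB_Ne_i(\pi z)=O(N^{-\infty}),
\]
uniformly in $x\in X$ and $i\le D_j$.

By Poisson summation, the total weight that $\WB_N$ gives to each residue class modulo $L_j$ is $L_j^{-1}(1+O(N^{-\infty}))$. So $\WB_Ne_i(\pi z)=\int e_i\,d\mu_j+O(N^{-\infty})$. With \eqref{jackson}, this gives
\[
\sup_K\Bigl|\WB_Nf-\int f\,d\mu_j\Bigr|\lesssim\|f\|_{C^\ell}D_j^{-\ell/d}
\]
for all $N$ satisfying \eqref{range}.

The ranges \eqref{range} for $j$ and $j+1$ overlap, so the same bound holds for $|\int f\,d\mu_j-\int f\,d\mu_{j+1}|$. Since $D_j$ grows geometrically, there is a constant $c(f)$ such that
\[
\sup_K|\WB_Nf-c(f)|\lesssim\|f\|_{C^\ell}N^{-(1-\delta)\ell/d}(\log N)^{5\ell/d}.
\]
Integration shows that every invariant probability measure on $K$ gives $f$ the mean $c(f)$. Hence $\mu_K$ is the only one. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}: From convergence rates to KAM circles}

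\begin{proof}
Write $p_n=w(n/N)/A_N$ and $\mathcal A_Ng(\theta):=\sum_np_ng(\theta+n\rho)$. The function $u:=h-\mathrm{id}$ is bounded and $1$-periodic, and $\Er_N=\sup|\mathcal A_N\nabla_\rho u|$.

\medskip\noindent\textbf{\textit{Proof of Case (I):}}\quad
Let $\theta_0$ be a discontinuity of $h$, and let $l_n\ge0$ be the jump of $h$ at $\theta_0+n\rho$. Then $0<\sum l_n\le1$. Choose $s$ with $w'(s)\ne0$, and let $j=\lfloor sN\rfloor$. By dominated convergence, the jump of $\mathcal A_N\nabla_\rho u$ at $\theta_0-j\rho$ is
\[
\sum_n(p_{n+j-1}-p_{n+j})\,l_n=-N^{-2}\Bigl(w'(s)\sum_nl_n+o(1)\Bigr).
\]
The error $\Er_N$ is at least half of its absolute value.

\medskip\noindent\textbf{\textit{Proof of Case (II):}}\quad
Let $\|\xi\|_\Z$ denote the distance from $\xi$ to $\Z$. Positivity of the weights gives $|\widehat p(\xi)|\ge1/2$ when $\|\xi\|_\Z\le1/(6N)$. By Parseval's identity,
\[
\sum_{1/(12N)<\|k\rho\|_\Z\le1/(6N)}|\widehat u(k)|^2\lesssim N^2\|\mathcal A_N\nabla_\rho u\|_{L^2}^2=O(N^{-\infty}).
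\]
Summing over $N,2N,4N,\dots$, we get $\sum_{0<\|k\rho\|_\Z\le t}|\widehat u(k)|^2=O(t^m)$ for every $m$. On the other hand, summation by parts gives $\widehat p(\xi)=O(N^{-\infty})$ when $\|\xi\|_\Z\ge N^{-1/2}$. Hence $V_N:=\mathcal A_Nu-\widehat u(0)$ satisfies $\|V_N\|_{L^2}=O(N^{-\infty})$.

The function $\theta+V_N(\theta)$ differs from $\mathcal A_Nh$ by a constant, so it is nondecreasing. If $|V_N(\theta_0)|=\alpha$, then $\alpha\le1$, and $|V_N|\ge\alpha/2$ on an interval of length $\alpha/2$ with endpoint $\theta_0$. Thus $\sup|V_N|^3\le8\|V_N\|_{L^2}^2$, and $V_N=O(N^{-\infty})$ uniformly. Consequently, uniformly in $\theta$ and $\delta>0$,
\begin{equation}\label{windows}
\mathcal A_N\nabla_\delta h=\delta+O(N^{-\infty}),\qquad\mathcal A_N\nabla^m_\delta h=O(N^{-\infty})\quad(m\ge2).
\end{equation}
All terms of $\mathcal A_N\nabla_\delta h$ are nonnegative, and some $p_n$ is at least $1/N$. Taking $N=\lceil\delta^{-\eps}\rceil$ gives $\sup\nabla_\delta h=O(\delta^{1-\eps})$ for every $\eps>0$.

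\medskip\noindent\textbf{\textit{Proof of Case (III):}}\quad
\emph{Step 1: a linear estimate.} The linearization of \eqref{EL} along $x_n=h(\theta+n\rho)$ is
\[
(\mathcal H_\theta\xi)_n=-b_{n-1}\xi_{n-1}+c_n\xi_n-b_n\xi_{n+1},\qquad b_n=-\partial_{12}\mathcal L(x_n,x_{n+1})>0 .
\]
The numbers $b_n^{\pm1}$ and $c_n$ are bounded uniformly in $n$ and $\theta$. The transfer matrices of $\mathcal H_\theta$ represent $DT^n$ in the coordinates $(x_0,x_1)$, and their determinants are ratios of the $b_n$. So the $n$-step transfer matrices and their inverses are $O(n^a)$.

We first find a positive solution of $\mathcal H_\theta e=0$. By the mean value theorem, the nonnegative sequence $e_n^\delta:=\nabla_\delta h(\theta+n\rho)$ satisfies a three-term equation whose coefficients obey the same kind of bounds and have the same signs in the outer terms. Since $h$ is continuous, these coefficients tend to those of $\mathcal H_\theta$ as $\delta\to0$. The equation gives $e^\delta_{n\pm1}\le Ce^\delta_n$. If one term vanished, all would vanish, and $h$ would be $\delta$-periodic by continuity, which is impossible. So a subsequential limit of $e^\delta/e^\delta_0$ is a solution $e$ with $e_0=1$ and $C^{-1}\le e_{n+1}/e_n\le C$. The bounds on the transfer matrices give $N^{-a}\lesssim e_n\lesssim N^a$ for $0\le n\le2N$.

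We claim that, uniformly in $\theta$, every real sequence $\xi$ satisfies
\begin{equation}\label{linear}
|\xi_0|\lesssim N^{4a+1}\alpha,\qquad\alpha:=\max_{1\le n\le2N}|(\mathcal H_\theta\xi)_n|+\Bigl|\sum_np_n\xi_n\Bigr|+\Bigl|\sum_np_n\xi_{n+N}\Bigr|.
\end{equation}
Let $\tilde\xi$ solve $\mathcal H_\theta\tilde\xi=0$ with $\tilde\xi_0=\xi_0$ and $\tilde\xi_1=\xi_1$. Variation of constants gives $|\xi_n-\tilde\xi_n|\lesssim N^{a+1}\alpha$ for $0\le n\le2N$. Put $s_n:=\tilde\xi_n/e_n$. The Wronskian $b_ne_ne_{n+1}(s_{n+1}-s_n)$ is constant, so $s$ is monotone. The two means
\[
\frac{\sum_np_ne_ns_n}{\sum_np_ne_n}\qquad\text{and}\qquad\frac{\sum_np_ne_{n+N}s_{n+N}}{\sum_np_ne_{n+N}}
\]
are $O(N^{2a+1}\alpha)$. They average $s$ over $[0,N-1]$ and over $[N,2N-1]$, so $s_{N-1}$ and $s_N$ lie between them. Hence $\tilde\xi_{N-1}$ and $\tilde\xi_N$ are $O(N^{3a+1}\alpha)$. Transferring back to time $0$ proves \eqref{linear}.

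\emph{Step 2: bootstrap.} We show by induction on $m$ that, as $\delta\to0$,
\begin{equation}\label{boot}
\sup|\nabla_\delta^mh|=O(\delta^{m-\eps})\quad\text{for every }\eps>0 .
\end{equation}
Case (II) gives $m=1$. Let $m\ge2$, assume \eqref{boot} for all smaller positive indices, and let $\eps$ be small. Put $\mathbf h(\theta):=(h(\theta-\rho),h(\theta),h(\theta+\rho))$, so that $\mathcal E\circ\mathbf h=0$. Consider the interpolation polynomial
\[
P(s):=\sum_{j<m}\binom sj\nabla_\delta^j\mathbf h(\theta).
\]
It equals $\mathbf h(\theta+s\delta)$ for $s=0,\dots,m-1$, and $\mathbf h(\theta+m\delta)=P(m)+\nabla_\delta^m\mathbf h(\theta)$. By the induction hypothesis, $P^{(i)}=O(\delta^{i-\eps})$ on $[0,m]$ for all $i\ge1$. The chain rule then gives $(\mathcal E\circ P)^{(m)}=O(\delta^{m-m\eps})$ on $[0,m]$. As $\mathcal E\circ P$ vanishes at $0,\dots,m-1$, we get $\mathcal E(P(m))=O(\delta^{m-m\eps})$.

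Both $P(m)$ and $\mathbf h(\theta+m\delta)$ lie within $O(\delta^{1-\eps})$ of $\mathbf h(\theta)$. Their difference satisfies $|\nabla^m_\delta\mathbf h|\le2\sup|\nabla_\delta^{m-1}\mathbf h|=O(\delta^{m-1-\eps})$. Therefore
\[
0=\mathcal E(\mathbf h(\theta+m\delta))=\mathcal E(P(m))+D\mathcal E(\mathbf h(\theta))\nabla^m_\delta\mathbf h(\theta)+O(\delta^{m-2\eps}),
\]
uniformly in $\theta$. In other words, $\xi_n:=\nabla_\delta^mh(\theta+n\rho)$ satisfies $\mathcal H_\theta\xi=O(\delta^{m-m\eps})$. Apply \eqref{linear} and \eqref{windows} with $N=\lceil\delta^{-\eps}\rceil$. This gives $\xi_0=O(\delta^{m-(m+4a+1)\eps})$. Since $\eps$ is arbitrary, \eqref{boot} follows.

Taking $\delta=1/(2|k|)$ in \eqref{boot} gives $\widehat u(k)=O(|k|^{-m+\eps})$ for all $m\ge2$, so $h\in C^\infty$. The nonnegative sequence $h'(\theta+n\rho)$ is annihilated by $\mathcal H_\theta$. A zero of $h'$ would therefore propagate along a dense orbit and make $h$ constant. Hence $h'>0$, and $\mathcal M_h$ is a KAM circle.

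\emph{Step 3: the converse.} If $h$ is a smooth diffeomorphism and $\rho$ is Diophantine, then $\Er_N=O(N^{-\infty})$ by the theorem of Das and Yorke \cite{DY18}. The solution $e_n=h'(\theta+n\rho)$ is bounded above and away from zero. By the Wronskian identity, every solution then grows at most linearly, so $\sup_{\mathcal M_h}\|DT^n\|=O(n)$.
\end{proof}

\end{document}
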